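\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\ball}{\mathsf B}

\title{The Neumann problem for fully nonlinear SPDE in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that fully nonlinear stochastic partial differential equations with Neumann-type boundary conditions are well posed in every smooth bounded domain, provided the driving path is no rougher than Brownian motion. For Lipschitz Hamiltonians that are smooth away from the origin, this removes the convexity assumption of Gassiat and Seeger and allows oblique and capillary conditions. In particular it covers stochastically perturbed mean curvature flow with a prescribed contact angle. The restriction on the path is sharp. In every smooth nonconvex planar domain there is a path, H\"older continuous of all orders below $1/2$, for which comparison fails and a solution becomes discontinuous.
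\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the boundary value problem
\begin{equation}\label{E}
\begin{dcases}
du=F(D^2u,Du,u,x,t)\,dt+\sum_{i=1}^mH^i(Du)\,d\zeta^i&\text{in }\Omega\times(0,T),\\
B(x,Du)=0&\text{on }\partial\Omega\times(0,T).
\end{dcases}
\end{equation}
Here $\Omega\subset\RR^d$ is a smooth bounded domain with outward normal $n$, $F$ is degenerate elliptic, and $\zeta\in C([0,T],\RR^m)$. The main examples of $B$ are the Neumann operator $p\cdot n(x)$ and the capillary operator $p\cdot n(x)-\vartheta(x)|p|$ with $|\vartheta|<1$.

When $\zeta$ is smooth, \eqref{E} belongs to the classical theory of viscosity solutions \cite{CIL}. Comparison then holds whatever the shape of $\Omega$, by work of Lions \cite{L}, Ishii \cite{I}, Barles \cite{B} and Ishii and Sato \cite{IS}. For merely continuous $\zeta$ and $\Omega=\RR^d$, the theory is due to Lions and Souganidis \cite{LS1,LS2,S}. Gassiat and Seeger \cite{GS} extended it to \emph{convex} domains with $B=p\cdot n$, for all continuous paths. In \cite[Section 8]{GS} they ask whether convexity is necessary and whether other boundary conditions can be treated. We know of no later progress on either question.

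We show that the answer to the first question depends on the roughness of $\zeta$, and that Brownian motion lies at the threshold, on the good side. For such paths we also answer the second question, for all homogeneous oblique operators $B$.

\subsection{Well-posedness results: method of proof and main difficulties}
The Hamiltonians we consider are Lipschitz and smooth away from the origin; examples are $|p|$, $\sqrt{1+|p|^2}$ and linear functions. The nonlinearity $F$ satisfies a structure condition of the kind used in the deterministic theory, and it may be the mean curvature operator. Let $N(I,r)$ be the least number of subintervals into which the interval $I$ can be divided so that $\zeta$ oscillates by at most $r$ on each. We prove the following.

\begin{itemize}
\item \emph{General domains} (Theorems \ref{T:comp} and \ref{T:exist}). Suppose that $\limsup_{r\to0}r^2N(I,r)$ is small for all short intervals $I$. Then comparison holds for \eqref{E}, and there is a unique solution for each continuous initial datum. It is the limit of the classical solutions along every uniform approximation of $\zeta$ by smooth paths. The condition holds for all $\frac12$-H\"older paths, and almost surely for Brownian motion and every continuous semimartingale.
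\item \emph{Convex domains} (Theorem \ref{T:convex}). If $\Omega$ is convex, $B=p\cdot n$ and $H$ is positively homogeneous, no condition on $\zeta$ is needed. In \cite[Section 6]{GS}, such $H$ must be radial unless the convexity of $\Omega$ is nondegenerate.
\item \emph{Sharpness} (Theorem \ref{T:counter}). In every smooth nonconvex planar domain, comparison fails for
\begin{equation}\label{E:front}
du=\partial_1u\,d\zeta^1+\partial_2u\,d\zeta^2+|Du|\,d\zeta^3,\qquad Du\cdot n=0,
\end{equation}
with a path that lies in $C^a$ for all $a<\frac12$ and satisfies $N([0,T],r)\le Cr^{-2}$.
\end{itemize}
Thus, in a smooth bounded planar domain, \eqref{E:front} is well posed for all paths in $C^a$ if and only if $a\ge\frac12$ or the domain is convex. Our results complement those of \cite{GS}, which allow unbounded convex domains and more general Hamiltonians.

To double variables in a nonconvex domain, one multiplies the penalization of $x-y$ by a weight that increases towards the boundary \cite{L,B}. The resulting function does not solve the doubled rough equation, so it has to be moved by the noise. We work with its Legendre transform $g(z,p)$ in the variable $x-y$, where $z=(x+y)/2$. To leading order, the doubled equation becomes the linear equation $dg=\sum_iDH^i(p)\cdot D_zg\,d\zeta^i$. The boundary condition becomes the constraint $n\cdot D_pg=0$ on the hypersurface $\{B=0\}$.

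The difficulty is that the transport destroys this constraint. We restore it one dyadic scale at a time. The correction at scale $r$ has size $r^2$, lives within distance $O(r)$ of the hypersurface, and must be renewed $N(I,r)$ times. It therefore costs a factor $\exp(Cr^2N(I,r))$. A penalization of strength $1/\delta$ involves $O(\log(1/\delta))$ scales, so the total loss is a small power of $\delta$, which the argument can absorb. The counterexample shows that the loss is real: a suitable closed loop of size $r$ brings two fronts closer at the boundary by a factor $1-cr^2$.

Several ingredients come from earlier work. Sup-convolutions with Hopf-type solutions are taken from \cite{LS2,GS}, and the static test function of Lemma \ref{L:static} is in the spirit of \cite{B,IS}. Test functions whose lifespan does not shrink with the penalization appear in \cite{FGLS}. Approximations of the path at all scales are used in \cite{LSS}, for a different purpose. Gassiat \cite{G} found the threshold $\frac12$ for a reflected rough differential equation with $x$-dependent coefficients, also by accumulating second order effects of small loops. In \eqref{E:front} the coefficients are constant, and the effect comes from the nonlinearity and the curvature of the boundary.

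\subsection{Organization of the paper}
Section \ref{S:prelim} contains the assumptions and the definition of solutions. The test function is built in Section \ref{S:test} and used in Section \ref{S:wp} to prove well-posedness. The counterexample is in Section \ref{S:counter}, and Section \ref{S:open} lists what remains open. The Appendix proves the basic properties of solutions.

\subsection{Notation}
We write $\mathbb S^d$ for the symmetric matrices and $\ball(x,r)$ for a closed ball. The semicontinuous envelopes of $F$ are $F^*$ and $F_*$. The parabolic semijets and their closures \cite[Section 8]{CIL} are $\mathcal P^\pm$ and $\overline{\mathcal P}^\pm$. For $\tau\in\RR^m$ we put $\tau\cdot DH=\sum_i\tau_iDH^i\in\RR^d$. We fix a smooth $\chi:\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\section{Preliminaries}\label{S:prelim}

\subsection{The domain and the boundary condition}
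Throughout, $\Omega$ is bounded, open and connected, with $C^\infty$ boundary. We fix $s_0>0$ and $d_\Omega\in C^\infty(\RR^d)$, constant outside a compact set, such that $\mathcal N=\{|d_\Omega|<4s_0\}$ is a tubular neighbourhood of $\partial\Omega$ on which $d_\Omega$ is the signed distance, negative in $\Omega$. We put $n=Dd_\Omega$ and, at points of $\mathcal N$, $p_T=p-(p\cdot n)n$. We assume that
\begin{equation}\label{A:B}
\left\{\begin{aligned}
&B\in C(\partial\Omega\times\RR^d)\text{ is positively $1$-homogeneous in $p$ and smooth for $p\ne0$,}\\
&\text{and }D_pB\cdot n\ge c>0.
\end{aligned}\right.
\end{equation}
Extend $B$ to $\mathcal N$ so that it is constant along normals, and define $q(z,p)$ by $B(z,p-q\,n(z))=0$. Then $q$ has the sign of $B$ and is positively $1$-homogeneous in $p$. It has the form $q=p\cdot n-b(z,p_T)$, and it is smooth where $p_T\neq0$. For nearby $z,z'$,
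\begin{equation}\label{qLip}
q(z,p+\lambda n(z))=q(z,p)+\lambda,\qquad |q(z,p)-q(z',p')|\le C(|p-p'|+|z-z'||p|).
\end{equation}
We set
\[
\Sigma=\{(z,p):z\in\mathcal N,\ p\ne0,\ q(z,p)=0\},\qquad \pi(z,p)=(z,p-q(z,p)n(z)).
\]

\subsection{The nonlinearities}
We assume that
\begin{equation}\label{A:H}
\left\{\begin{aligned}
&\text{each $H^i$ is a difference of convex functions and is $C^4$ on $\RR^d\setminus\{0\}$,}\\
&\text{and }|D^jH(p)|\le C|p|^{1-j}\text{ for }1\le j\le4.
\end{aligned}\right.
\end{equation}
We fix a convex function $G_1$ with $G_1(0)=0$ such that $G_1+\tau\cdot H$ is convex for $|\tau|\le2$. Every positively $1$-homogeneous $H\in C^4(\RR^d\setminus\{0\})$ satisfies \eqref{A:H}, with $G_1=C|p|$.

On $F:\mathbb S^d\times\RR^d\times\RR\times\Ob\times[0,T]\to\RR$ we impose
\begin{equation}\label{A:F1}
\left\{\begin{aligned}
&F(X,p,r,x,t)\text{ is locally bounded, nondecreasing in $X$, nonincreasing in $r$,}\\
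&\text{and continuous at every point where $p\ne0$ or $(X,p)=(0,0)$,}
\end{aligned}\right.
\end{equation}
together with the following structure condition. For each $R\ge1$ there is a modulus $\omega_R$ such that
\begin{equation}\label{A:F2}
F(X,p,r,x,t)-F(Y,p',r,y,t)\le\omega_R(\rho+\rho|p|)
\end{equation}
whenever $p\ne0$, $|r|\le R$, $0<\rho\le\frac1{2R}$, $|x-y|\le R\rho$, $|p-p'|\le R\rho|p|$, and
\[
Xe\cdot e-Ye'\cdot e'\le R\frac{|p|}{\rho}|e-e'|^2+R\rho|p|(|e|^2+|e'|^2)\quad\text{for all }e,e'\in\RR^d.
\]
This is of the type assumed in \cite{B,IS}. It holds for $F=\tr(\sigma\sigma^tX)+f$ if $\sigma(x,p)$ is bounded, Lipschitz in $x$, and satisfies $|D_p\sigma|\le C/|p|$, and if $f(p,r,x,t)$ varies by at most $\omega(|p-p'|+(1+|p|)|x-y|)$. It is preserved under infima and suprema. In particular it holds for the mean curvature operator $\tr[(\Id-|p|^{-2}p\otimes p)X]$, which we define as $(1-1/d)\tr X$ at $p=0$.

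\subsection{The path}
Put $\mathcal V(I)=\limsup_{r\to0}r^2N(I,r)$. For $\kappa>0$ we consider the condition
\begin{equation}\label{A:Z}
\text{there is $h>0$ such that $\mathcal V(I)\le\kappa$ for all intervals $I\subset[0,T]$ of length at most $h$.}
\end{equation}

\begin{lemma}\label{L:paths}
Condition \eqref{A:Z} holds for every $\kappa>0$ if $\zeta$ has finite $2$-variation, in particular if $\zeta\in C^{1/2}$. The same is true almost surely if $\zeta$ is a continuous semimartingale.
\end{lemma}

\begin{proof}
Divide $I$ at the successive times at which $\zeta$ has moved by $r/2$. This gives $N(I,r)\le1+4r^{-2}\|\zeta\|^2_{2\text{-var};I}$. If the $2$-variation is finite, it tends to $0$ with $|I|$, uniformly \cite[Chapter 5]{FV}.

For a scalar Brownian motion, the gaps between these times are i.i.d., with mean $r^2/4$ and variance $O(r^4)$. By Chebyshev's inequality, $\mathbb P(N(I,r)>\lceil8|I|r^{-2}\rceil)=O(r^2)$. Apply the Borel--Cantelli lemma along $r=2^{-k}$ for rational $I$, and use monotonicity in $r$ and $I$. Almost surely, $\mathcal V(I)\le C|I|$ for all $I$.

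Finally, the validity of \eqref{A:Z} for all $\kappa$ is preserved under sums and continuous time changes, and it can be checked componentwise. The Dambis--Dubins--Schwarz theorem completes the proof.
\end{proof}

\subsection{Definition of solutions}
A \emph{kernel of radius $\varrho$} is a superlinear function $G$ such that $G+\tau\cdot H$ is strictly convex for $|\tau|\le\varrho$. For $|\tau|<\varrho$ it defines
\[
\Psi^+(w,\tau)=\max_p\{p\cdot w-G(p)+\tau\cdot H(p)\},\qquad
\Psi^-(w,\tau)=\min_p\{p\cdot w+G(p)+\tau\cdot H(p)\}.
\]
The optimizers are unique. Hence $\Psi^\pm$ is $C^1$, $\partial_\tau\Psi^\pm=H(D\Psi^\pm)$, and
\begin{equation}\label{subdiff}
p=D\Psi^\pm(w,\tau)\iff\pm w\in\partial(G\mp\tau\cdot H)(p).
\end{equation}
Given a path $\eta$, we set, for $\xi\in\RR^d$ and times at which $|\zeta_t-\eta_t|<\varrho$,
\begin{equation}\label{conv}
\begin{aligned}
\ou(\xi,t)&=\max_{x\in\Ob}\{u(x,t)-\Psi^+(x-\xi,\zeta_t-\eta_t)\},\\
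\uv(\xi,t)&=\min_{y\in\Ob}\{v(y,t)-\Psi^-(y-\xi,\zeta_t-\eta_t)\}.
\end{aligned}
\end{equation}
If $(a,p,X)\in\mathcal P^+\ou(\xi,t)$, then $p=D\Psi^+(x-\xi,\zeta_t-\eta_t)$ for every maximizer $x$. The same holds for $\uv$ and $\Psi^-$.

\begin{definition}\label{D}
A bounded $u\in USC(\Ob\times[0,T))$ is a \emph{subsolution} of \eqref{E} if, for every kernel, every constant $\eta$, and every $(a,p,X)\in\mathcal P^+\ou(\xi,t)$ with $t>0$, some maximizer $x$ in \eqref{conv} satisfies
\[
a\le F^*(X,p,u(x,t),x,t),\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ B(x,p)\le0.
\]
\emph{Supersolutions} are defined with $\uv$, $\mathcal P^-$, $F_*$ and the reverse inequalities. A \emph{solution} is both.
\end{definition}

This is the definition of \cite[Section 2.3]{GS} for nonsmooth Hamiltonians, except that we test only with Hopf-type solutions and ask for only one maximizer. Requiring less makes the comparison principle stronger. The next lemma is proved in the Appendix; it has an obvious counterpart for supersolutions.

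\begin{lemma}\label{L:basic}
\begin{enumerate}[(i)]
\item Let $u$ be a subsolution, $\eta\in C^1$, $t>0$ and $(a,p,X)\in\overline{\mathcal P}^+\ou(\xi,t)$. Then some maximizer $x$ satisfies
\[
a\le F^*(X,p,u(x,t),x,t)+H(p)\cdot\dot\eta_t,\qquad\text{or}\qquad x\in\partial\Omega\ \text{ and }\ B(x,p)\le0.
\]
\item If $\zeta\in C^1$, bounded classical viscosity subsolutions are subsolutions.
\item If $\zeta^j\to\zeta$ uniformly and $u^j$ are uniformly bounded subsolutions for $\zeta^j$, then their upper half-relaxed limit is a subsolution for $\zeta$.
\end{enumerate}
\end{lemma}

\section{Test functions}\label{S:test}

Let $\alpha=11/10$. For functions on $\RR^d\times(\RR^d\setminus\{0\})$, or on an open subset, we use the norms
\[
\|f\|_j=\sum_{|\beta|+|\beta'|\le j}\sup|p|^{|\beta'|-\alpha}\,|\partial_z^\beta\partial_p^{\beta'}f(z,p)|.
\]

\subsection{The static function}

\begin{lemma}\label{L:static}
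There is a positive smooth function $g^\flat(z,p)$, homogeneous of degree $\alpha$ in $p\neq0$ and independent of $z$ for large $|z|$, such that $D_p^2g^\flat\ge c|p|^{\alpha-2}\Id$, and $n\cdot D_pg^\flat=0$ on $\Sigma\cap\{|d_\Omega|\le s_0\}$.
\end{lemma}

\begin{proof}
For $|d_\Omega(z)|\le2s_0$, write $p_n=p\cdot n$ and let
\[
J=p_n^2-2p_n\,b(z,p_T)\,\chi\Big(\frac{p_n}{M|p_T|}\Big).
\]
This function is $2$-homogeneous. It is smooth for $p\ne0$, because the cutoff vanishes near $p_T=0$. Since $|b|\le C|p_T|$, for large $M$ we have $\partial^2_{p_n}J\ge1$ everywhere and $\partial_{p_n}J=2q=0$ on $\Sigma$.

Let $\mathcal E=|p_T|^2+\nu J$. The Hessian $D_p^2\mathcal E$ has tangential block $2\Id+O(\nu)$, normal entry at least $\nu$, and mixed entries $O(\nu)$. It is therefore positive definite for small $\nu$. Interpolate between $\mathcal E$ and $|p|^2$ with a cutoff in $z$, keeping $\mathcal E$ unchanged for $|d_\Omega|\le s_0$, and set $g^\flat=\mathcal E^{\alpha/2}$. Euler's identity and the Cauchy--Schwarz inequality give $\mathcal E>0$ and $D_p\mathcal E\otimes D_p\mathcal E\le2\mathcal E\,D_p^2\mathcal E$. Hence $D_p^2g^\flat\ge\frac\alpha2(\alpha-1)\mathcal E^{\alpha/2-1}D^2_p\mathcal E$.
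\end{proof}

For $\Lambda>0$ we put $g_0=e^{-\Lambda d_\Omega(z)}g^\flat$.

\subsection{Transport by the noise}
The following proposition is the main step of the paper. Its constants do not depend on the number $K$ of scales.

\begin{proposition}\label{P:symbol}
Given $\Lambda,\nu>0$, there are $r_0,C_1>0$ with the following property. Let $r_k=2^{-k}r_0$, and let $\eta^0,\dots,\eta^K$ be $C^1$ paths on an interval $I$ with $|\eta^k-\zeta|\le r_k$. Put $\mu(t)=\sum_{k=0}^Kr_k|\dot\eta^k_t|$. Then there is a function $g(z,p,t)$, which is $C^2$ in $(z,p)$ and $C^1$ in $t$ for $p\ne0$, such that for all $t\in I$:
\begin{enumerate}[(i)]
\item $\|g(\cdot,\cdot,t)-g_0\|_2\le\nu$;
\item $n\cdot D_pg=0$ on $\Sigma\cap\{|d_\Omega|\le s_0/4\}$;
\item $|\partial_tg-(\dot\eta^K_t\cdot DH(p))\cdot D_zg|\le C_1\mu(t)|p|^\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants $C$ may depend on $g_0$, but not on $K$, on $r_0$, or on the large number $L$ chosen below. Let
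\[
Q=q/|p_T|,\qquad \cU_j=\{|d_\Omega|<js_0,\ p_T\ne0,\ |Q|<j\}\quad(j=1,2,3).
\]
On $\cU_3$, the quantities $|p|$, $|p_T|$ and $|p-qn|$ are comparable, and $Q$ and $\pi$ are smooth. The transport maps
\[
S_\tau(z,p)=(z+\tau\cdot DH(p),p)
\]
satisfy $S_\tau S_{\tau'}=S_{\tau+\tau'}$ and, for small $\tau$, map $\cU_2$ into $\cU_3$.

\smallskip\noindent
\emph{Step 1: one compatible function for each scale.} Let $\phi$ be a smooth cutoff, $0$-homogeneous in $p$, equal to $1$ on $\cU_1$ and supported in $\cU_2$. Define
\[
R_\tau=\mathrm{id}+\phi\,(\pi\circ S_\tau-\pi).
\]
Thus $R_\tau=\pi\circ S_\tau$ on $\Sigma\cap\cU_1$. By \eqref{A:H}, the $z$- and $p$-components of $R_\tau-\mathrm{id}$ are $O(|\tau|)$ and $O(|\tau||p|)$. The same bounds hold for their derivatives up to order three, with a factor $|p|^{-1}$ for each $p$-derivative. For small $\tau$ and $1\le j\le3$, the chain rule gives
\begin{equation}\label{chain}
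\|f\circ R_\tau\|_j\le(1+C|\tau|)\|f\|_j,\qquad\|\partial_\tau(f\circ R_\tau)\|_{j-1}\le C\|f\|_j,
\end{equation}
and likewise for $S_\tau$.

Put $\Delta_k=\eta^{k+1}_t-\eta^k_t$, so that $|\Delta_k|\le2r_k$, and $\mathfrak m_k=\sum_{j\le k}|\dot\eta^j_t|$. Define
\[
h_0=0,\qquad h_{k+1}=h_k\circ R_{\Delta_k}+g_0\circ S_{\Delta_k}-g_0 .
\]
By \eqref{chain}, $\|h_{k+1}\|_3\le(1+Cr_k)\|h_k\|_3+Cr_k$. Since $\sum r_k\le2r_0$, this gives $\|h_k\|_3\le Cr_0$. It follows that $\|h_{k+1}-h_k\|_2\le Cr_k$ and
\[
\|\partial_th_{k+1}\|_1\le(1+Cr_k)\|\partial_th_k\|_1+C|\dot\Delta_k|,\qquad\text{whence}\qquad\|\partial_th_k\|_1\le C\mathfrak m_k .
\]
On $\cU_3$ let $f_k=g_0+h_k\circ\pi$. Since $\pi$ is invariant under $p\mapsto p+\lambda n$,
\begin{equation}\label{fk}
n\cdot D_pf_k=0\quad\text{on }\Sigma\cap\cU_1 .
\end{equation}
On $\cU_1$ let $E_k=f_{k+1}-f_k\circ S_{\Delta_k}$. The bounds on $h_k$ give $\|E_k\|_2\le Cr_k$ and $\|\partial_tE_k\|_1\le C\mathfrak m_{k+1}$. On $\Sigma\cap\cU_1$,
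\[
f_{k+1}=g_0+h_{k+1}=h_k\circ\pi\circ S_{\Delta_k}+g_0\circ S_{\Delta_k}=f_k\circ S_{\Delta_k}.
\]
So $E_k$ and $\partial_tE_k$ vanish there. Integrating along the segment from $\pi(z,p)$ to $(z,p)$, which lies in $\cU_1$, we obtain
\begin{equation}\label{Ek}
|E_k|\le Cr_k|Q||p|^\alpha,\qquad|\partial_tE_k|\le C\mathfrak m_{k+1}|Q||p|^\alpha.
\end{equation}

\smallskip\noindent
\emph{Step 2: gluing the scales.} Suppose that $Lr_0\le\frac14$. Set
\[
A_k=\chi(3d_\Omega/s_0)\,\chi\big(Q/(Lr_k)\big)\,E_k,
\]
extended by $0$ outside $\cU_1$, and
\[
g=g_0\circ S_{\eta^K-\eta^0}+\sum_{k=0}^{K-1}A_k\circ S_{\eta^K-\eta^{k+1}}.
\]
By \eqref{Ek},
\begin{equation}\label{Ak}
\|A_k\|_1\le Cr_k,\qquad|\partial_tA_k|\le CLr_k\mathfrak m_{k+1}|p|^\alpha.
\end{equation}
The second derivatives of $A_k$, weighted as in $\|\cdot\|_2$, are bounded pointwise by
\[
Cr_k+CL^{-1}\mathbf 1_{\{Lr_k\le|Q|\le2Lr_k\}}.
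\]
Since $|\eta^K-\eta^{k+1}|\le r_k$, the map $S_{\eta^K-\eta^{k+1}}$ changes $Q$ and $d_\Omega$ by at most $Cr_k$ on $\cU_2$. If $L$ is large, the indicator therefore contributes at $(z,p)$ only when $\frac12Lr_k\le|Q(z,p)|\le3Lr_k$. This happens for at most three values of $k$. Hence $\|g-g_0\|_2\le C(r_0+L^{-1})$, and (i) follows by taking $L$ large and then $r_0$ small.

Near a point of $\Sigma\cap\{|d_\Omega|\le s_0/4\}$, all the cutoffs in the definition of $g$ equal $1$. The $k$-th term of the sum is then $f_{k+1}\circ S_{\eta^K-\eta^{k+1}}-f_k\circ S_{\eta^K-\eta^k}$. The sum telescopes, so $g=f_K$ there, and (ii) follows from \eqref{fk}.

Finally, let $\mathcal D_j=\partial_t-(\dot\eta^j\cdot DH)\cdot D_z$. For any $A$ we have $\mathcal D_K(A\circ S_{\eta^K-\eta^j})=(\mathcal D_jA)\circ S_{\eta^K-\eta^j}$. By \eqref{Ak},
\[
|\mathcal D_Kg|\le C\Big(|\dot\eta^0|+L\sum_{k<K}r_k\mathfrak m_{k+1}\Big)|p|^\alpha\le C(r_0^{-1}+L)\,\mu\,|p|^\alpha .
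\]
This is (iii).
\end{proof}

\section{Well-posedness}\label{S:wp}

\subsection{The comparison principle}

\begin{theorem}\label{T:comp}
Assume \eqref{A:B}, \eqref{A:H}, \eqref{A:F1} and \eqref{A:F2}. There is $\kappa>0$, depending only on $\Omega$, $B$ and $H$, such that the following holds whenever $\zeta$ satisfies \eqref{A:Z}. If $u$ is a subsolution and $v$ is a supersolution of \eqref{E}, then
\begin{equation}\label{comparison}
\sup_{\Ob\times[0,T)}(u-v)\le\sup_{\Ob}\big(u(\cdot,0)-v(\cdot,0)\big)_+ .
\end{equation}
\end{theorem}

\begin{proof}
Subtracting a nonnegative constant preserves subsolutions. By iteration over overlapping intervals, it is enough to prove the following: if $I=[t_0,t_1]$, $\mathcal V(I)\le\kappa$ and $u\le v$ at time $t_0$, then $u\le v$ on $[t_0,t_1)$. Suppose not. Then there is $\beta>0$ such that
\begin{equation}\label{contra}
2m_0:=\sup_{\Ob\times[t_0,t_1)}\Big(u-v-\frac{\beta}{t_1-t}\Big)>0 .
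\end{equation}

\smallskip\noindent
\emph{Step 1: the parameters.} Constants $c_*,C_*$ depend only on $\Omega$ and $B$. The number $\Lambda$ will be fixed in Step 4 in terms of them. Choose $\nu$ so small that Proposition \ref{P:symbol}(i) implies $g\ge\frac12g_0$ and $D_p^2g\ge\frac12D_p^2g_0$. We may also require that, at points of $\mathcal N$ with $|d_\Omega|\le1/\Lambda$,
\begin{equation}\label{near}
\begin{gathered}
g_0\ge c_*|p|^\alpha,\qquad D_p^2g\ge c_*|p|^{\alpha-2}\Id,\\
|D_pg|\le C_*|p|^{\alpha-1},\qquad|D_zg+\Lambda g_0n|\le C_*|p|^\alpha.
\end{gathered}
\end{equation}
We put $g=0$ at $p=0$.

For each $k$, take a partition of $I$ that realizes $N(I,r_k)$. Let $\eta^k$ be the polygonal interpolation of $\zeta$, reparametrized on each piece so as to be $C^1$. Then $|\eta^k-\zeta|\le r_k$ and $\int_I|\dot\eta^k|\le r_kN(I,r_k)$. Let $g$ and $\mu$ be given by Proposition \ref{P:symbol}. Write $\eta=\eta^K$ and $\gamma=r_K$. Below, $K$ is large and $o(1)$ refers to $K\to\infty$. Set
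\[
\eps=\gamma^2,\qquad p_0=\gamma^{5/2},\qquad\delta_*=\gamma^{7/10},\qquad
\delta(t)=\gamma^{3/5}\exp\Big(-\lambda(t-t_0)-C_2\int_{t_0}^t\mu\Big).
\]
The constant $C_2$, fixed in Step 5, depends only on $\Omega,B,H$. The constant $\lambda$, fixed in Step 6, does not depend on $K$. We choose $\kappa$ such that $2\kappa C_2<\frac1{15}\log2$. For large $K$ we have $\int_I\mu\le\sum_{k\le K}r_k^2N(I,r_k)\le2\kappa K$, and therefore
\begin{equation}\label{delta}
\gamma^{2/3}\le\delta(t)\le\gamma^{3/5},\qquad\delta_*=o(\delta),\qquad\eps\int_I|\dot\eta|=o(1).
\end{equation}

\smallskip\noindent
\emph{Step 2: the kernel.} Let
\[
G(p)=\delta_*|p|^\alpha+\gamma\chi(|p|/p_0)G_1(p).
\]
For $|\tau|\le2\gamma$, put $\tilde H=\tau\cdot(H-H(0))$. Up to a constant,
\[
G+\tau\cdot H=\delta_*|p|^\alpha+\chi\,(\gamma G_1+\tilde H)+(1-\chi)\tilde H .
\]
The function $\gamma G_1+\tilde H$ is convex, vanishes at $0$, and is $C\gamma$-Lipschitz near $0$. So the distributional Hessian of the last two terms is at least $-C\gamma|p|^{-1}\mathbf 1_{\{|p|\ge p_0\}}\Id$. For $|p|\ge p_0$, the Hessian of the first term is at least $c\gamma^{19/20}|p|^{-1}\Id$. Hence $G$ is a kernel of radius $2\gamma$. Moreover,
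\begin{equation}\label{shift}
|w|\le C(\delta_*|p|^{\alpha-1}+\gamma)\quad\text{for all }w\in\partial(G+\tau\cdot H)(p).
\end{equation}
Directly from the definitions, for each fixed $M$,
\begin{equation}\label{approx}
\pm\Psi^\pm(w,\tau)\ge M|w|-o(1),\qquad\Psi^\pm(0,\tau)=o(1).
\end{equation}
Define $\ou$ and $\uv$ by \eqref{conv}, with this kernel and the path $\eta$.

\smallskip\noindent
\emph{Step 3: doubling the variables.} Let $\tilde g=\delta(t)g-2\delta_*|p|^\alpha$. By \eqref{delta}, $\|\tilde g\|_2\le C\delta$ and $D^2_p\tilde g\ge c\delta|p|^{\alpha-2}\Id$. Define
\[
\Theta(\xi,\xi',t)=\max_p\{p\cdot(\xi-\xi')-\tilde g(z,p,t)\},\qquad z=\tfrac12(\xi+\xi').
\]
Let $p$ denote the maximizer, and put $\rho=\delta|p|^{\alpha-1}$. Then $\xi-\xi'=D_p\tilde g$ and $\Theta=p\cdot D_p\tilde g-\tilde g\ge c\rho|p|$.

Regard $\Theta$ as a function of $w=\xi-\xi'$ and $z$. Then $D_w\Theta=p$ and $D_z\Theta=-\delta D_zg$. Differentiating the relation $w=D_p\tilde g$ gives
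\[
|D^2_{ww}\Theta|\le C|p|/\rho,\qquad|D^2_{wz}\Theta|\le C|p|,\qquad|D^2_{zz}\Theta|\le C\rho|p|,
\]
where $|p|/\rho$ means $|p|^{2-\alpha}/\delta$. These bounds vanish as $p\to0$, so $\Theta$ is $C^2$ in space and $C^1$ in time, and
\begin{equation}\label{hess}
D^2_{(\xi,\xi')}\Theta\,(e,e')\cdot(e,e')\le C\frac{|p|}\rho|e-e'|^2+C\rho|p|(|e|^2+|e'|^2).
\end{equation}
Also $\Theta$ vanishes on the diagonal, and $\Theta\ge M|\xi-\xi'|-o(1)$ for each fixed $M$.

With $C_3$ to be fixed in Step 5, consider on $\RR^d\times\RR^d\times[t_0,t_1)$ the function
\[
\ou(\xi,t)-\uv(\xi',t)-\Theta(\xi,\xi',t)-\eps d_\Omega(\xi)-\eps d_\Omega(\xi')-\frac\beta{t_1-t}-C_3\eps\int_{t_0}^t|\dot\eta| .
\]
By \eqref{contra}, \eqref{delta} and \eqref{approx}, it has a maximum of size at least $m_0$. Let $(\xi,\xi',t)$ be a maximum point. For any optimizers $x$ and $y$ in \eqref{conv}, we have
\[
|x-\xi|+|\xi-\xi'|+|\xi'-y|=o(1),\qquad u(x,t)-v(y,t)\ge m_0/2,\qquad\Theta\le C .
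\]
By semicontinuity, $t>t_0$ for large $K$. Since $\rho|p|\le C$, we also have $\rho\le C\delta^{1/\alpha}\le C\gamma^{6/11}$, so that
\begin{equation}\label{rho}
\rho^2\le\gamma .
\end{equation}
The gradients with which $\ou$ and $\uv$ are tested are
\[
p_1=p-\tfrac\delta2D_zg+\eps n(\xi),\qquad p_2=p+\tfrac\delta2D_zg-\eps n(\xi').
\]
In particular $|p_i-p|\le C(\rho|p|+\eps)$. With $\tau=\zeta_t-\eta_t$, \eqref{subdiff} gives
\begin{equation}\label{xy}
x-\xi\in\partial(G-\tau\cdot H)(p_1),\qquad\xi'-y\in\partial(G+\tau\cdot H)(p_2).
\end{equation}

\smallskip\noindent
\emph{Step 4: the boundary.} We claim that, for all optimizers $x$ and $y$,
\begin{equation}\label{bdry}
B(x,p_1)>0\ \text{ if }x\in\partial\Omega,\qquad B(y,p_2)<0\ \text{ if }y\in\partial\Omega .
\end{equation}
We prove the first inequality; the second is symmetric. Let $x\in\partial\Omega$. Then $d_\Omega(z)=o(1)$, so \eqref{near} and Proposition \ref{P:symbol}(ii) apply at $z$.

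If $|p|\le c_0\eps$, then $|p_1-\eps n(x)|\le(c_0+o(1))\eps$. By \eqref{qLip}, $q(x,p_1)>0$ provided $c_0$ is small in terms of $B$.

Suppose now that $|p|>c_0\eps$. Then $|p|\gg p_0$ and $|p_i|\le C_*|p|$. We have
\begin{equation}\label{mismatch}
x-y=\xi-\xi'+2DG(p)+e,\qquad|e|\le C(\delta_*|p|^{\alpha-1}+\gamma)\frac{|p_1-p|+|p_2-p|}{|p|}.
\end{equation}
To see this, compare the two vectors in \eqref{xy} with $D(G-\tau\cdot H)(p)$ and $D(G+\tau\cdot H)(p)$, whose sum is $2DG(p)$. Use the mean value theorem when $|p_i-p|\le|p|/2$, and \eqref{shift} otherwise.

Here $\rho\ge c\gamma^{13/15}$, so $\delta_*|p|^{\alpha-1}+\gamma=o(\rho)$. By the definition of $\tilde g$, $\xi-\xi'+2DG(p)=\delta D_pg$. Consequently
\[
x-y=\delta D_pg+o(\rho)\big(\rho+\eps/|p|\big),\qquad|x-z|+|y-z|\le C_*\rho .
\]
Expanding $d_\Omega(y)\le d_\Omega(x)$ around $z$ gives $(x-y)\cdot n(z)\ge-C_*\rho^2$. Hence
\[
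\delta\,n(z)\cdot D_pg(z,p,t)\ge-C_*\rho^2-o(1)\,\rho\eps/|p| .
\]
On the other hand, $n\cdot D_pg$ vanishes at $\pi(z,p)$. This is Proposition \ref{P:symbol}(ii) if $p_T\ne0$, and it follows from $D_pg(z,0,t)=0$ if $p_T=0$. If $q(z,p)<0$, the convexity in \eqref{near} then gives $\delta\,n\cdot D_pg\le c_*\rho\,q(z,p)/|p|$. In all cases, therefore,
\[
q(z,p)\ge-C_*\rho|p|-o(\eps).
\]
By \eqref{near}, $p_1$ differs from $p+(\frac12\delta\Lambda g_0+\eps)n(z)$ by at most $C_*\rho|p|+o(\eps)$. Using \eqref{qLip}, we conclude that
\[
q(x,p_1)\ge(c_*\Lambda-C_*)\rho|p|+\eps-o(\eps).
\]
We fix $\Lambda>C_*/c_*$. This proves \eqref{bdry}.

\smallskip\noindent
\emph{Step 5: the equation.} We apply the parabolic theorem of sums \cite[Theorem 8.3]{CIL} to $\ou$ and $-\uv$. It requires that, near the maximum point, the time components of superjets be bounded above when the other components are bounded.

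To ensure this, replace $\ou$ by $\max(\ou,\ou(\xi,t)-\sigma)$ and $\uv$ by $\min(\uv,\uv(\xi',t)+\sigma)$, with $\sigma>0$ small. The local maximum persists, and the limiting jets at that point are limiting jets of $\ou$ and $\uv$. Where the constant is active, the time component of a jet is $0$. At the other nearby points, the optimizers are close to those at the maximum point, and the gradients are close to $p_1$ and $p_2$. So \eqref{bdry} excludes the boundary alternative in Lemma \ref{L:basic}(i), and the other alternative gives the required bound.

We obtain $(a,p_1,X)\in\overline{\mathcal P}^+\ou(\xi,t)$ and $(a',p_2,Y)\in\overline{\mathcal P}^-\uv(\xi',t)$ such that
\[
a-a'=\partial_t\Theta+\frac\beta{(t_1-t)^2}+C_3\eps|\dot\eta_t| .
\]
By \eqref{hess}, taking the free parameter of that theorem small, we also have
\begin{equation}\label{matrix}
Xe\cdot e-Ye'\cdot e'\le C\frac{|p|}\rho|e-e'|^2+C(\rho|p|+\eps)(|e|^2+|e'|^2).
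\end{equation}
Now use Lemma \ref{L:basic}(i), \eqref{bdry} and the monotonicity of $F$. For some optimizers $x,y$, with $r=u(x,t)\ge v(y,t)$,
\[
a-a'\le F^*(X,p_1,r,x,t)-F_*(Y,p_2,r,y,t)+(H(p_1)-H(p_2))\cdot\dot\eta_t .
\]
Apart from the terms in $\eps$, the vectors $p_1$ and $p_2$ are symmetric about $p$. The second order terms of the Taylor expansion therefore cancel, and \eqref{A:H} gives
\[
\big|(H(p_1)-H(p_2))\cdot\dot\eta_t+\delta(\dot\eta_t\cdot DH(p))\cdot D_zg\big|\le C(\rho^3|p|+\eps)|\dot\eta_t| ,
\]
where the second term on the left is read as $0$ if $p=0$. By \eqref{rho}, $\rho^2|\dot\eta_t|\le\mu(t)$. Furthermore $\partial_t\Theta=(\lambda+C_2\mu)\delta g-\delta\partial_tg$ and $\delta g\ge c\rho|p|$. Proposition \ref{P:symbol}(iii) now yields
\[
\partial_t\Theta-(H(p_1)-H(p_2))\cdot\dot\eta_t\ge c\lambda\rho|p|+(cC_2-C_1-C)\mu\rho|p|-C\eps|\dot\eta_t| .
\]
The constants here depend only on $\Omega,B,H$. We fix $C_2=(C_1+C)/c$ and $C_3=C$. With $\beta'=\beta/(t_1-t_0)^2$, we arrive at
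\begin{equation}\label{final}
\beta'+c\lambda\rho|p|\le F^*(X,p_1,r,x,t)-F_*(Y,p_2,r,y,t).
\end{equation}

\smallskip\noindent
\emph{Step 6: the contradiction.} If $|p|\le\gamma$, then $|p|/\rho\le\gamma^{9/10-2/3}=o(1)$. Thus $X\le o(1)\Id$, $Y\ge-o(1)\Id$ and $p_i=o(1)$. By \eqref{A:F1}, the right side of \eqref{final} is at most $o(1)$, which is impossible for large $K$.

If $|p|>\gamma$, then $\rho\ge\gamma$ and $\eps\le\rho|p|$. Hence $|x-y|\le C\rho$, $|p_1-p_2|\le C\rho|p|$ and $|p_1|/|p|\to1$. By \eqref{matrix}, condition \eqref{A:F2} applies, with $R$ independent of $K$ and $\lambda$. Since $\rho=o(1)$ and $\rho|p|\le C$, the right side of \eqref{final} is at most
\[
\omega_R(\rho+2\rho|p|)\le\beta'/2+C'\rho|p|,
\]
with $C'$ independent of $K$ and $\lambda$. The choice $\lambda=C'/c$ gives a contradiction.
\end{proof}

\subsection{Convex domains}
In a convex domain the weight is not needed, and the path may be arbitrary.

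\begin{theorem}\label{T:convex}
Assume \eqref{A:H}, \eqref{A:F1} and \eqref{A:F2}. Suppose that $\Omega$ is convex, $B=p\cdot n$, and $H$ is positively $1$-homogeneous. Then \eqref{comparison} holds for every continuous $\zeta$.
\end{theorem}

\begin{proof}
For small $\gamma$, take any $\eta\in C^1$ with $|\eta-\zeta|\le\gamma$. Repeat the preceding proof with $G_1=C|p|$ and
\begin{gather*}
\eps=\frac{\gamma^2}{1+\int|\dot\eta|},\qquad\delta=\gamma^{3/5}e^{-\lambda(t-t_0)},\\
G=\delta_*|p|^\alpha+\gamma G_1,\qquad\tilde g=\delta|p|^\alpha+C_4\gamma|p| .
\end{gather*}
Now $\Theta$ is a time-dependent multiple of $(|\xi-\xi'|-C_4\gamma)_+^{11}$. It satisfies \eqref{hess}, $\Theta=(\alpha-1)\rho|p|$ and $\partial_t\Theta=\lambda\rho|p|$. Since $\tilde g$ does not depend on $z$, we have $|H(p_1)-H(p_2)|\le C\eps$. Steps 3, 5 and 6 therefore go through with $\mu=0$, and only \eqref{bdry} needs a new proof.

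Suppose that $x\in\partial\Omega$ and $p_1\cdot n(x)\le0$. Then $p\cdot n(x)\le-\eps/2$. In particular $|p|\ge\eps/2$, and \eqref{mismatch} holds for the same reasons as before. We have $\xi-\xi'=(\alpha\rho+C_4\gamma)p/|p|$, and $DG(p)$ is a positive multiple of $p$. Hence
\[
(x-y)\cdot n(x)\le-(\rho+C_4\gamma)\frac{\eps}{2|p|}+C(\delta_*|p|^{\alpha-1}+\gamma)\frac\eps{|p|}.
\]
This is negative if $C_4$ is large and $\gamma$ is small, which contradicts convexity. The case $y\in\partial\Omega$ is symmetric.
\end{proof}

\subsection{Existence and path stability}

\begin{theorem}\label{T:exist}
Under the hypotheses of Theorem \ref{T:comp} or of Theorem \ref{T:convex}, for every $u_0\in C(\Ob)$ there is a unique solution $u$ of \eqref{E} with $u(\cdot,0)=u_0$. If $\zeta\in C^1$, it is the classical viscosity solution.

Moreover, let $\zeta^j\to\zeta$ and $u_0^j\to u_0$ uniformly, where each $\zeta^j$ satisfies the same hypotheses (for instance, $\zeta^j\in C^1$). Then the corresponding solutions $u^j$ converge to $u$ locally uniformly on $\Ob\times[0,T)$.
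\end{theorem}

\begin{proof}
For $\sigma>0$ there is a smooth $\phi$, bounded together with its derivatives, such that $u_0<\phi<u_0+\sigma$ on $\Ob$ and $B(x,D\phi(x))>0$ on $\partial\Omega$. Indeed, it suffices to add $\nu\arctan(Md_\Omega/\nu)$ to a smooth approximation of $u_0+\sigma/2$, with $M$ large and $\nu$ small.

If $\zeta\in C^1$, then $\phi+Ct$ is a classical supersolution for large $C$, and there are similar subsolutions. Perron's method \cite[Sections 4 and 7]{CIL}, Lemma \ref{L:basic}(ii) and the comparison principle give a continuous classical solution.

Now let $u^j$ be solutions for $\zeta^j\to\zeta$, with initial data $u^j_0\to u_0$. For large $M$ and $C$, the functions $\pm(M+Ct)+H(0)\cdot\zeta^j_t$ are super- and subsolutions, by Lemma \ref{L:basic}(ii) and (iii). So the $u^j$ are uniformly bounded. Their half-relaxed limits $u^\star$ and $u_\star$ are a subsolution and a supersolution for $\zeta$.

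To identify the initial values, use the kernel $G=\gamma(G_1+|p|^2)$, of radius $2\gamma$, and $\eta\equiv\zeta_0$. Then \eqref{approx} holds as $\gamma\to0$. Fix $\gamma$ small, and choose $h$ such that $|\zeta^j-\zeta_0|<\gamma$ on $[0,h]$ for large $j$. The function
\[
\overline{u^j}(\xi,t)-\phi(\xi)-Ct-\frac{\nu}{h-t}\qquad(\nu>0)
\]
is negative at $t=0$. Suppose that it had a positive maximum. Every maximizer $x$ would be close to $\xi$, so that $B(x,D\phi(\xi))>0$ if $x\in\partial\Omega$. Definition \ref{D} would give $C\le F^*(D^2\phi(\xi),D\phi(\xi),u^j(x,t),x,t)$, which fails for large $C$ independent of $j$ and $\gamma$. Hence $u^j\le\phi+Ct+\sigma$ on $\Ob\times[0,h)$.

It follows that $u^\star(\cdot,0)\le u_0$, and similarly $u_\star(\cdot,0)\ge u_0$. Comparison gives $u^\star=u_\star$. This proves the convergence. Taking $\zeta^j\in C^1$, it also proves existence.
\end{proof}

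\section{Failure of comparison below Brownian regularity}\label{S:counter}

\begin{theorem}\label{T:counter}
Let $\Omega\subset\RR^2$ be a smooth bounded domain that is not convex, and let $T>1$. There are $u_0\in C^\infty(\Ob)$ and a path $\zeta$, which lies in $C^a([0,T],\RR^3)$ for all $a<\frac12$ and satisfies $N([0,T],r)\le Cr^{-2}$ for small $r$, such that \eqref{E:front} has no solution with initial datum $u_0$. Moreover, there are a subsolution and a supersolution, both equal to $u_0$ at time $0$, that violate \eqref{comparison}.
\end{theorem}

Thus the H\"older exponent $\frac12$ cannot be lowered, and the constant $\kappa$ in Theorem \ref{T:comp} cannot be taken arbitrarily large.

Since $\Omega$ is connected and not convex, its boundary has a point of negative curvature. The form of \eqref{E:front} is preserved by rigid motions and dilations. We may therefore assume that, near the origin,
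\[
\Omega=\{h>0\},\qquad h(x)=x_2+\psi(x_1),\qquad\psi(0)=\psi'(0)=0,\quad\psi''(0)=1 .
\]
Put $P(y)=(y,-\psi(y))$ for $y\in\RR$ small. In what follows $r$ is small, all points are within $O(r)$ of the origin, and all functions $w\in C(\Ob)$ take values in $[0,1]$.

\subsection{Elementary moves}
We use polygonal paths, for which the classical solution is given by the representation formulas of \cite{L}. The solution of $u_t=V\cdot Du$ at $(x,t)$ is the value of the initial datum at the endpoint of the normally reflected trajectory that starts at $x$ and has velocity $V$. The solution of $u_t=|Du|$ (resp.\ $u_t=-|Du|$) is the maximum (resp.\ minimum) of the initial datum over $\ball(x,t)$, provided this ball lies in $\Omega$.

A trajectory with velocity $-e_2$ that has reached the boundary slides along it according to $\dot y=\psi'(y)/(1+\psi'(y)^2)$. Let $\varphi_t$ be the flow of this equation. Define
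\[
\Gamma(z)=\varphi_{-h(z)}(z_1),\qquad
\Pi(z)=\begin{cases}z&\text{if }h(z)\ge0,\\P(\Gamma(z))&\text{if }h(z)<0.\end{cases}
\]
Since $\varphi_0=\mathrm{id}$ and $\varphi_t(0)=0$,
\begin{equation}\label{Gamma}
\Gamma(z)=z_1-z_1h(z)k(z),\qquad k\text{ smooth},\quad k(0)=1 .
\end{equation}

Let $V\in\RR^2$ and $\sigma\in\RR$ be $O(r)$, and put $\ell=2(|V|+|\sigma|)$. Consider the path with successive increments $(-\ell e_2,0)$, $(V,0)$, $(0,\sigma)$ and $(\ell e_2,0)$. The representation formulas are read backwards in time. The point $x$ is first lifted by $\ell e_2$, the next two displacements take place inside $\Omega$, and the point is finally pushed down with reflection. So this path transforms $w$ into
\[
x\mapsto\max_{\ball(x+V,\sigma)}w\circ\Pi\quad(\sigma\ge0),\qquad\qquad x\mapsto\min_{\ball(x+V,|\sigma|)}w\circ\Pi\quad(\sigma\le0).
\]
We call this a \emph{move}. We shall alternate the moves
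\[
\cM^{\max}w(x)=\max_{\ball(x+\frac r2e_1,r)}w\circ\Pi,\qquad\cM^{\min}w(x)=\min_{\ball(x-\frac r2e_1,r)}w\circ\Pi .
\]
Together, their paths form a closed loop of size $O(r)$.

\subsection{The return map on the boundary}
Define
\[
m_+(y)=\max_{\ball(P(y)-\frac r2e_1,r)}\Gamma,\qquad m_-(y)=\min_{\ball(P(y)+\frac r2e_1,r)}\Gamma,\qquad M=m_-\circ m_+ .
\]
The maximum is attained at the unique point $z=P(y)-\frac r2e_1+r\omega$ with $\omega=D\Gamma(z)/|D\Gamma(z)|$, and $m_+'(y)=D\Gamma(z)\cdot P'(y)$. Put $Y=y+r/2$. By \eqref{Gamma}, $\omega=e_1+O(r)$, so $z_1=Y+O(r^3)$ and $h(z)=O(r^2)$. It follows that
\[
\partial_1\Gamma(z)=1-h(z)-Y^2+O(r^3),\qquad\partial_2\Gamma(z)=-Y+O(r^2),\qquad\omega_2=-Y+O(r^2).
\]
Consequently $z_1=Y-\frac12rY^2+O(r^4)$, and
\begin{align*}
h(z)&=\tfrac12(Y^2-y^2)-rY+O(r^3),\\
m_+(y)&=Y+\tfrac12rY^2-\tfrac12Y(Y^2-y^2)+O(r^4),\\
m_+'(y)&=1-h(z)-Y^2+yY+O(r^3).
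\end{align*}
In particular $m_+$ is increasing, and $m_+(-\frac r4)=\frac r4+\frac{r^3}{32}+O(r^4)$. For $|y+\frac r4|\le2r^{3/2}$,
\begin{equation}\label{mplus}
h(z)=-\tfrac14r^2+o(r^2)<0,\qquad m_+'(y)=1+\tfrac18r^2+o(r^2).
\end{equation}
The reflection $x_1\mapsto-x_1$ preserves our assumptions on $\psi$. It gives $m_-(\frac r4)=-\frac r4-\frac{r^3}{32}+O(r^4)$, and \eqref{mplus} for $m_-$ near $\frac r4$.

Hence $M(-\frac r4)=-\frac r4+O(r^4)$, and $M'\ge1+r^2/5$ for $|y+\frac r4|\le r^{3/2}$. So $M$ has a fixed point $y_*=-\frac r4+O(r^2)$. We put $y^*=m_+(y_*)$. Then $m_-(y^*)=y_*$ and $y^*\ge y_*+\frac r2$.

We also note that, for $y=-\frac r4+O(r^2)$,
\begin{equation}\label{mono}
x\in\Ob,\quad x_1\le y,\quad z\in\ball(x-\tfrac r2e_1,r)\quad\Longrightarrow\quad\Gamma(z)\le m_+(y).
\end{equation}
Indeed, if $z_1\le0$ then $\Gamma(z)\le0<m_+(y)$. If $z_1>0$, then $\Gamma$ decreases in $z_2$, so $\Gamma(z)\le\Gamma(z-h(x)e_2)\le m_+(x_1)$.

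\subsection{One loop}
Let $\eps_0=1/800$ and $y_0=y_*-\eps_0r^3$. For $y\in[y_0,y_*]$, define
\[
\cT=\{x\in\Ob:x_1\le y_0,\ x_1+x_2\ge-5r,\ x_2\le5r\},\qquad\cA(y)=\cT\cup P([y_0,y]).
\]
The next lemma says that a loop preserves $\cT$ and advances the end of the boundary arc towards $y_*$.

\begin{lemma}\label{L:loop}
Let $y\in[y_0,y_*]$, and suppose that $w=1$ on $\cA(y)$. Then $\cM^{\max}w=1$ on $P([-3r,m_-^{-1}(y)])$, and $\cM^{\min}\cM^{\max}w=1$ on $\cA(M^{-1}(y))$.
\end{lemma}

\begin{proof}
Write $w'=\cM^{\max}w$ and $y'=M^{-1}(y)\in[y,y_*]$. To prove that $w'(z)=1$, it suffices to find $z'\in\ball(z+\frac r2e_1,r)$ with $\Pi(z')\in\cA(y)$. First,
\begin{equation}\label{strip}
w'(z)=1\quad\text{if }z\in\Ob,\quad-3r\le z_1\le y_0+\tfrac r2,\quad z_2\le2r .
\end{equation}
Take $z'=z-\frac r2e_1$. If $h(z')\ge0$, then $z'\in\cT$. Otherwise $h(z')=O(r^2)$ and $z_1'-O(r^3)\le\Gamma(z')\le z_1'$, so again $\Pi(z')\in\cT$.

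Next let $z=P(s)$ with $y_0+\frac r2<s\le m_-^{-1}(y)$. Take for $z'$ the minimizer that defines $m_-(s)$. By \eqref{mplus} for $m_-$, we have $h(z')<0$. So $\Pi(z')=P(m_-(s))$, and $-r\le m_-(s)\le y$. Together with \eqref{strip}, this proves the first assertion.

For the second, let $x\in\cA(y')$ and $z=x-\frac r2e_1+r\omega$ with $|\omega|\le1$. We must show that $w'(\Pi(z))=1$.

\smallskip\noindent
\emph{Case 1: $h(z)<0$.} By \eqref{mono}, $\Gamma(z)\le m_+(y')=m_-^{-1}(y)$. If $\Gamma(z)\ge-3r$, the first assertion applies. Otherwise take
\[
z'=\Pi(z)+\tfrac r2e_1+\tfrac r{\sqrt2}(1,1).
\]
Then $z'_1<-r$ and $z_2'=r/\sqrt2+O(r^2)$, so $z'\in\Omega$. By \eqref{Gamma}, $\Pi(z)-z=|h(z)|(e_2+O(r))$, so $\Pi$ increases the sum of the coordinates. Hence $z_1'+z_2'\ge x_1+x_2\ge-5r$, and $z'\in\cT$.

\smallskip\noindent
\emph{Case 2: $h(z)\ge0$ and $x\in\cT$.} Take $z'=x$.

\smallskip\noindent
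\emph{Case 3: $h(z)\ge0$ and $x=P(s)$ with $y_0\le s\le y'$.} If $z_1\le y_0+\frac r2$, use \eqref{strip}. Otherwise $1-\omega_1\le\eps_0r^2$, and therefore $|\omega_2|\le r/20$. Take
\[
z'=z+\tfrac r2e_1-r\big(\sqrt{1-r^2/16},\,r/4\big).
\]
Then $z_1'=s+O(r^3)$ and $z_1'\le s+\frac{r^3}{32}+O(r^5)$. Moreover
\[
h(z')=r\omega_2-\tfrac14r^2+O(r^4)\le-\tfrac15r^2+O(r^4).
\]
Since $z'_1=-\frac r4+O(r^2)$, \eqref{Gamma} gives
\[
-r\le\Gamma(z')\le y_*+\Big(\frac1{32}-\frac1{20}\Big)r^3+O(r^4)\le y_0 .
\]
So $\Pi(z')\in\cT$.
\end{proof}

The substitution $w(x_1,x_2)\mapsto1-w(-x_1,x_2)$ exchanges $\cM^{\max}$ and $\cM^{\min}$. The lemma therefore has a mirror image. Let $y^0=y^*+\eps_0r^3$ and, for $y\in[y^*,y^0]$,
\[
\cA^*(y)=\{x\in\Ob:x_1\ge y^0,\ x_2-x_1\ge-5r,\ x_2\le5r\}\cup P([y,y^0]).
\]
If $w=0$ on $\cA^*(y)$, then $\cM^{\max}\cM^{\min}w=0$ on $\cA^*((m_+\circ m_-)^{-1}(y))$.

\subsection{Passing to a smaller scale}
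We say that $w$ is \emph{$r$-sharp} if
\[
w=1\ \text{ on }P([-50r,-\eps_0r^3]),\qquad w=0\ \text{ on }P([\eps_0r^3,50r]).
\]

\begin{lemma}\label{L:stage}
For small $r$, there is a polygonal path, of diameter at most $Cr$ and with at most $Cr^{-2}$ segments, that transforms every $r$-sharp function into an $(r/50)$-sharp function.
\end{lemma}

\begin{proof}
Let $w$ be $r$-sharp. Begin with the move given by $V=(-y_*,-10r)$ and $\sigma=0$, and call the result $w_1$. Let $x\in\Ob$ satisfy $|x_1|\le20r$ and $x_2\le8r$. Then $h(x+V)<0$, and $\Gamma(x+V)$ equals $x_1-y_*$ times a factor in $[1,2]$. For such $x$, therefore, $w_1(x)=1$ if $x_1\le y_0$, and $w_1(x)=0$ if $x_1\ge y_*+\eps_0r^3$. In particular $w_1=1$ on $\cA(y_0)$.

We claim that $\cM^{\max}w_1=0$ on $\cA^*(y^0)$. Let $x\in\cA^*(y^0)$ and $z\in\ball(x+\frac r2e_1,r)$, so that $z_1\le12r$ and $z_2\le6r$. If $h(z)\ge0$, then $z_1\ge y^0-\frac r2\ge y_*+\eps_0r^3$. If $h(z)<0$, the mirror image of \eqref{mono} and \eqref{mplus} give $\Gamma(z)\ge m_-(y^0)\ge y_*+\eps_0r^3$. In both cases $w_1(\Pi(z))=0$.

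Now let $w_2=\cM^{\max}(\cM^{\min}\cM^{\max})^jw_1$ and $\varrho_j=\eps_0r^3(1+r^2/5)^{-j}$. Apply Lemma \ref{L:loop} repeatedly to $w_1$, and its mirror image to $\cM^{\max}w_1$. This gives
\[
w_2=1\ \text{ on }P([-3r,y^*-\varrho_j]),\qquad w_2=0\ \text{ on }P([y^*+\varrho_j,3r]).
\]
Choose $j\le Cr^{-2}$ such that $2\varrho_j\le\eps_0(r/50)^3$.

Finish with the move given by $V=(V_1,-r^2)$ and $\sigma=0$, where $V_1=\frac r4+O(r^2)$ is chosen so that $\Gamma(V)=y^*$. For $|y|\le r$ we have $h(P(y)+V)<0$, and $y\mapsto\Gamma(P(y)+V)$ has derivative $1+O(r^2)$. So the result is $(r/50)$-sharp. The $j$ loops are closed, so the whole path has diameter $O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Let $r_k=50^{1-k}r_1$ with $r_1$ small, and let $u_0$ be a smooth $r_1$-sharp function. Choose $0=t_1<t_2<\dots$ with $t_{k+1}-t_k=6/(\pi k)^2$, so that $t_k\to1$. On $[t_k,t_{k+1}]$, let $\zeta$ follow the path of Lemma \ref{L:stage} for $r=r_k$. It spends equal time on each segment and has zero velocity at the vertices. Since $\sum r_k<\infty$, $\zeta$ has a limit at $t=1$, and we keep it constant afterwards.

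On the $k$-th interval, $\zeta$ has oscillation at most $Cr_k$ and speed at most $Ck^2/r_k$. For $a<\frac12$, therefore,
\[
|\zeta_t-\zeta_s|\le C\sum_k\min\big(r_k,\,k^2|t-s|/r_k\big)\le C|t-s|^a\sum_kk^{2a}r_k^{1-2a}\le C_a|t-s|^a .
\]
The intervals with $r_k\le cr$ have total oscillation at most $r$. Each of the others contributes at most $Cr_k^{-2}\cdot r_k/r$ to $N([0,T],r)$. Hence $N([0,T],r)\le Cr^{-2}$.

The path is $C^1$ on $[0,1)$. Let $u$ be the classical solution on that interval. By Lemma \ref{L:stage}, $u(\cdot,t_k)$ is $r_k$-sharp, so
\[
u(P(-\eps_0r_k^3),t_k)=1,\qquad u(P(\eps_0r_k^3),t_k)=0 .
\]
Thus $u$ has no continuous extension to the point $(0,1)\in\partial\Omega\times(0,T)$. By Theorem \ref{T:comp} on the intervals $[0,t_k]$, any solution would coincide with $u$ for $t<1$. So there is no solution.

Finally, $u(\cdot,\cdot\wedge t_k)$ is the classical solution for the $C^1$ path $\zeta_{\cdot\wedge t_k}$, and these paths converge uniformly to $\zeta$. By Lemma \ref{L:basic}, the half-relaxed limits $u^\star$ and $u_\star$ are a subsolution and a supersolution for $\zeta$. Both equal $u_0$ at time $0$, while $u^\star(0,1)=1$ and $u_\star(0,1)=0$.
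\end{proof}

\section{Possible extensions and open questions}\label{S:open}

\subsection{Higher dimensions}
Adding passive variables turns Theorem \ref{T:counter} into a counterexample in the cylinder $\Omega\times\RR^{d-2}$. We have not proved that comparison fails in \emph{every} nonconvex domain when $d\ge3$.

\subsection{Special noises}
The counterexample uses three components of noise and a carefully chosen path. It does not decide whether mean curvature flow perturbed by the single term $|Du|\,d\zeta$ is well posed for all continuous $\zeta$. Nor does it decide what happens for fractional Brownian motion with Hurst index below $\frac12$.

\subsection{Other Hamiltonians}
Proposition \ref{P:symbol} uses both the smoothness and the linear growth of $H$. We do not treat Hamiltonians that are only differences of convex functions. For these, the case of a general convex domain, raised in \cite[Section 8]{GS}, remains open.

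\appendix
\section{Properties of pathwise viscosity solutions}

\begin{proof}[Proof of Lemma \ref{L:basic}]
We repeatedly use the following consequence of upper semicontinuity and the compactness of $\Ob$. Suppose that $(\xi_j,t_j)\to(\xi,t)$ and $\ou(\xi_j,t_j)\to\ou(\xi,t)$. Then, along a subsequence, maximizers $x_j$ converge to a maximizer $x$ for $(\xi,t)$, and $u(x_j,t_j)\to u(x,t)$.

(i) Since $F^*$ is upper semicontinuous and $B$ is continuous, it suffices to consider $(a,p,X)\in\mathcal P^+\ou(\xi,t)$. Let $\ou^0$ be defined with the constant path $\eta_t$. At time $t$ it coincides with $\ou$ and has the same maximizers. By Definition \ref{D}, it is enough to show that
\[
(a-H(p)\cdot\dot\eta_t,\,p,\,X)\in\mathcal P^+\ou^0(\xi,t).
\]
The jet inequality only needs to be checked along sequences $(\xi_j,t_j)\to(\xi,t)$ for which $\ou^0(\xi_j,t_j)\to\ou^0(\xi,t)$. The corresponding maximizers $x_j$ accumulate only at maximizers for $(\xi,t)$, where $D\Psi^+=p$. Since $\partial_\tau\Psi^+=H(D\Psi^+)$ is continuous,
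\begin{align*}
\ou(\xi_j,t_j)&\ge u(x_j,t_j)-\Psi^+(x_j-\xi_j,\zeta_{t_j}-\eta_{t_j})\\
&=\ou^0(\xi_j,t_j)+H(p)\cdot\dot\eta_t\,(t_j-t)+o(|t_j-t|).
\end{align*}
The claim follows.

(ii) Let $\eta$ be constant and $(a,p,X)\in\mathcal P^+\ou(\xi,t)$. Let $x$ be a maximizer, and put $w=x-\xi$. For $(x',t')$ near $(x,t)$ with $x'\in\Ob$,
\[
u(x',t')\le\ou(x'-w,t')+\Psi^+(w,\zeta_{t'}-\eta),
\]
with equality at $(x,t)$. Hence $(a+H(p)\cdot\dot\zeta_t,p,X)$ is a superjet of $u$ at $(x,t)$, relative to $\Ob$. The classical definition now gives the required alternative.

(iii) Let $u^\star$ be the upper half-relaxed limit. The functions $\Psi^+(w,\zeta^j_t-\eta)$ converge locally uniformly and $\Ob$ is compact. So $\overline{u^\star}$ is the upper half-relaxed limit of the $\overline{u^j}$. Every superjet of $\overline{u^\star}$ is therefore a limit of superjets of a subsequence of the $\overline{u^j}$, at points where the values also converge \cite[Section 6]{CIL}. Let $x_j$ be the maximizers given by Definition \ref{D}. Along a further subsequence they converge to a maximizer $x$ for $\overline{u^\star}$, and $u^j(x_j,t_j)\to u^\star(x,t)$. Both alternatives pass to the limit.
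\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G.~Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, \emph{J. Differential Equations} 154 (1999), 191--224.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{FGLS} P.~K.~Friz, P.~Gassiat, P.-L.~Lions and P.~E.~Souganidis, Eikonal equations and pathwise solutions to fully non-linear SPDEs, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 256--277.

\bibitem{FV} P.~K.~Friz and N.~B.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{G} P.~Gassiat, Non-uniqueness for reflected rough differential equations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021); arXiv:2001.11914.

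\bibitem{GS} P.~Gassiat and B.~Seeger, The Neumann problem for fully nonlinear SPDE, \emph{Ann. Appl. Probab.} 34 (2024), 1730--1788; arXiv:2110.10337.

\bibitem{I} H.~Ishii, Fully nonlinear oblique derivative problems for nonlinear second-order elliptic PDE's, \emph{Duke Math. J.} 62 (1991), 633--661.

\bibitem{IS} H.~Ishii and M.-H.~Sato, Nonlinear oblique derivative problems for singular degenerate parabolic equations on a general domain, \emph{Nonlinear Anal.} 57 (2004), 1077--1098.

\bibitem{L} P.-L.~Lions, Neumann type boundary conditions for Hamilton--Jacobi equations, \emph{Duke Math. J.} 52 (1985), 793--820.

\bibitem{LSS} P.-L.~Lions, B.~Seeger and P.~E.~Souganidis, Interpolation results for pathwise Hamilton--Jacobi equations, arXiv:2007.02440.

\bibitem{LS1} P.-L.~Lions and P.~E.~Souganidis, Fully nonlinear stochastic partial differential equations, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 326 (1998), 1085--1092.

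\bibitem{LS2} P.-L.~Lions and P.~E.~Souganidis, Fully nonlinear stochastic partial differential equations: non-smooth equations and applications, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 735--741.

\bibitem{S} P.~E.~Souganidis, Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence, arXiv:1809.01748.

\end{thebibliography}

\end{document}
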